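\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\real}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\round}{\mathring{g}}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\supp}{supp}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{Connection metrics of constant scalar curvature\\ on general sphere bundles}
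\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every linear sphere bundle over a closed manifold of dimension at least $6$ carries a metric of constant scalar curvature for which the projection is a Riemannian submersion with round, totally geodesic fibers. No symmetry is assumed. If the fibers have dimension at least $2$, the scalar curvature can be any real number. The same holds over $5$-manifolds, except possibly for $S^3$-bundles. Over a Riemannian homogeneous space of any dimension, we construct invariant connection metrics of constant scalar curvature for every orthogonal representation of the isotropy group. This answers a question of Otoba and Petean.
\end{abstract}

\noindent\textbf{Keywords}\quad Constant scalar curvature $\cdot$ Connection metric $\cdot$ Sphere bundle $\cdot$ Moment map $\cdot$ Convex integration

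\medskip
\noindent\textbf{Mathematics Subject Classification (2020)}\quad 53C20, 53C05, 53C21

\section{Introduction and results}

The solution of the Yamabe problem puts a metric of constant scalar curvature on the total space of any closed fiber bundle, but this metric has no reason to respect the fibration. Here we look for constant scalar curvature among \emph{connection metrics}, those for which the projection is a Riemannian submersion with totally geodesic fibers.

We write $R(g)$ for the scalar curvature of $g$ and $\round_k$ for the unit round metric of $S^k$. The base $B$ is connected and has dimension $m$. We denote by $E\to B$ a Euclidean vector bundle of rank $k+1\ge2$ and by $UE$ its unit sphere bundle. Metrics and connections are $C^\infty$.

Boeckx--Vanhecke \cite{BV} studied unit tangent bundles of constant scalar curvature, and Boucetta--Essoufi \cite{BE} studied the corresponding condition for a general metric connection. Guijarro--Sadun--Walschap \cite{GSW} obtained examples from parallel connections over symmetric spaces. The most general existence result we know of is the following.

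\begin{theorem}[Otoba--Petean {\cite[Theorem 1.4]{OP}}]\label{Thm:OP}
Let $(B,\check g)=G/H$ be a Riemannian homogeneous space. If an orthogonal representation $\phi$ of $H$ has at most two summands, each trivial or irreducible, then $U(G\times_\phi\real^{k+1})$ has connection metrics of constant scalar curvature over $\check g$.
\end{theorem}

Otoba and Petean ask whether the assumption on $\phi$ can be dropped \cite[Sect.~3.4]{OP}. It can, and the value of the scalar curvature can be prescribed as well. As in \cite{OP}, we give $E=G\times_\phi\real^{k+1}$ the connection $\nabla$ induced by a $G$-invariant principal connection on $G\to G/H$. Such a connection exists, for instance, when $H$ is compact.

\begin{theorem}\label{Thm:hom}
Let $(B,\check g)=G/H$ be a Riemannian homogeneous space and $\phi:H\to\Orth(k+1)$ any representation. Then $UE$ has a $G$-invariant connection metric of constant scalar curvature over $\check g$, with horizontal distribution given by $\nabla$. If $k\ge2$ and $\nabla$ is not flat, every real number is the scalar curvature of such a metric.
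\end{theorem}

\noindent Neither assumption in the last sentence can be removed. If $k=1$, then $R(g)\le R(\check g)$. If $k=2$ and $\nabla$ is flat, then $R(g)>R(\check g)$ by the Gauss--Bonnet theorem.

Our main result removes homogeneity from both the base and the bundle, and its fibers are round.

\begin{theorem}\label{Thm:main}
Let $E$ be any Euclidean vector bundle of rank $k+1\ge2$ over a closed manifold $B$ of dimension $m\ge5$, with $(m,k)\neq(5,3)$. There exist a conformal class $[g_0]$ on $B$ and a metric connection on $E$ with the following property. For all $r>0$ and $c<k(k-1)/r^2$, there is $\check g\in[g_0]$ such that the connection metric $\check g\oplus r^2\round_k$ on $UE$ has constant scalar curvature $c$.

If $k\neq2,3$, then $g_0$ can be any given metric. If $k=2,3$, it can be taken arbitrarily $C^0$-close to any given metric.
\end{theorem}

\noindent In particular, every $c\in\real$ occurs when $k\ge2$. The range of $c$ is optimal: $c\ge k(k-1)/r^2$ forces $R(\check g)\ge0$, which is impossible in a class with negative Yamabe constant.

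Call a metric connection $\nabla$ \emph{balanced} with respect to a metric on $B$ if, for an orthonormal frame $e_1,\dots,e_m$, the endomorphism $\sum_{i,j}R^\nabla(e_i,e_j)^2$ is a multiple of the identity at each point. This condition depends only on the conformal class. We deduce Theorem \ref{Thm:main} from the next result.

\begin{theorem}\label{Thm:bal}
Let $E\to B$ be as in Theorem \ref{Thm:main}, and let $g_0$ be a metric on $B$. If $k\ne2,3$, then $E$ has a metric connection with nowhere vanishing curvature that is balanced with respect to $g_0$. If $k=2,3$, the same holds after an arbitrarily $C^0$-small change of $g_0$.
\end{theorem}

\noindent The bound $m\ge5$ in Theorem \ref{Thm:bal} cannot be lowered to $m\ge4$ (Remark \ref{rem:sharp}). We do not know whether connection metrics of constant scalar curvature exist on all sphere bundles when $m=3,4$ or $(m,k)=(5,3)$. They do exist over surfaces and on all $S^3$-bundles over $S^4$ (Remarks \ref{rem:milnor} and \ref{rem:surface}).

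Cavenaghi--Speran\c ca \cite{CS} prescribe scalar curvature on total spaces of bundles, without requiring a connection metric. Theorem \ref{Thm:hom} uses the linearization of scalar curvature as in Fischer--Marsden \cite{FM}; see \cite{COS} for the equivariant theory. The proof of Theorem \ref{Thm:bal} draws on the theory of minimal vectors of Kempf--Ness \cite{KN} and Richardson--Slodowy \cite{RS}, and on Gromov's convex integration \cite{Gro}. We need ampleness only in generic slices, an idea also found in \cite{MP}. To pass from approximate solutions to smooth exact ones, we combine the oscillations of Nash \cite{Nash} with an elliptic fixed point argument, in the spirit of Garsia \cite{Gar} and G\"unther \cite{Gun}.

Sect.\ \ref{sect:conn} recalls connection metrics and reduces Theorem \ref{Thm:main} to Theorem \ref{Thm:bal}. Sect.\ \ref{sect:hom} proves Theorem \ref{Thm:hom}. Sect.\ \ref{sect:alg} studies the balancing condition at a single point, and Sect.\ \ref{sect:constr} constructs the connections.

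\section{Connection metrics}\label{sect:conn}

Let $\nabla$ be a metric connection on $E$, $\check g$ a metric on $B$, and $\hat g$ a metric on one fiber of $\pi:UE\to B$ that is invariant under holonomy. Parallel transport carries $\hat g$ to all fibers. Declaring the horizontal spaces orthogonal to the fibers and isometric to $(TB,\check g)$ gives the connection metric $g=\check g\oplus\hat g$. Its fibers are totally geodesic, and O'Neill's formula reads
\begin{equation}\label{eq:ONeill}
R(g)(s)=R(\check g)(\pi(s))+\hat R(s)-\frac14\sum_{i,j}\bigl|R^\nabla(e_i,e_j)s\bigr|_g^2 .
\end{equation}
Here $\hat R$ is the scalar curvature of the fibers, and $R^\nabla(e_i,e_j)s$ is regarded as a vertical vector at $s$. See \cite[Chapter 9]{Bes}. We put
\[
\xi(s_1,s_2)=\sum_{i,j}\langle R^\nabla(e_i,e_j)s_1,R^\nabla(e_i,e_j)s_2\rangle .
\]
Thus $\nabla$ is balanced if and only if $\xi=\lambda\langle\cdot,\cdot\rangle$ for a function $\lambda\ge0$ on $B$.

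\begin{proposition}\label{prop:conf}
Let $B$ be closed, $m\ge3$, and let $\nabla$ be balanced with respect to $g_0$ and not flat. For all $r>0$ and $c<k(k-1)/r^2$, there is $\check g\in[g_0]$ with $R(\check g\oplus r^2\round_k)=c$.
\end{proposition}

\begin{proof}
Passing from $g_0$ to $\check g=u^{4/(m-2)}g_0$ multiplies $\lambda$ by $u^{-8/(m-2)}$. Set $a_m=4(m-1)/(m-2)$, $\kappa=k(k-1)/r^2-c>0$, and $f=r^2\lambda/4$. By \eqref{eq:ONeill}, we need a positive solution of
\[
-a_m\Delta u+R(g_0)u+\kappa u^{\frac{m+2}{m-2}}=fu^{\frac{m-6}{m-2}} .
\]
Large constants are supersolutions. Fix $C>\max|R(g_0)|$ and solve $(-a_m\Delta+R(g_0)+C)v=f$. Since $f\ge0$ and $f\not\equiv0$, we have $v>0$. For $u=tv$ with $t>0$ small, the left side equals
\[
tf-Ctv+\kappa(tv)^{\frac{m+2}{m-2}}\le tf\le f\,(tv)^{\frac{m-6}{m-2}} .
\]
So $tv$ is a subsolution, and there is a smooth solution $u\ge tv$.
\end{proof}

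\section{Homogeneous bundles}\label{sect:hom}

\begin{proof}[Proof of Theorem \ref{Thm:hom}]
If $\nabla$ is flat, round fibers work. Assume that it is not. Identify the fiber over $eH$ with $S^k$. For an $H$-invariant metric $\hat g$ on $S^k$, put
\[
Q(\hat g)(s)=\frac14\sum_{i,j}\bigl|R^\nabla(e_i,e_j)s\bigr|^2_{\hat g}.
\]
This function is $H$-invariant and depends linearly on $\hat g$. The group $G$ acts on $(UE,\check g\oplus\hat g)$ by isometries and permutes the fibers transitively. Hence $R(\check g\oplus\hat g)=R(\check g)+c$ if and only if
\begin{equation}\label{eq:fiber}
R(\hat g)-Q(\hat g)=c\quad\text{on }S^k .
\end{equation}
Since $\nabla$ is not flat, $\phi$ has an irreducible summand of dimension at least $2$. We distinguish cases by the dimension $d$ of its orthogonal complement. The first two cases are contained in \cite{OP}.

\emph{Case $d=0$.} By Schur's lemma, $Q(\round_k)=a^2$ is a positive constant. The metric $r^2\round_k$ solves \eqref{eq:fiber} with $c=k(k-1)/r^2-a^2r^2$, which takes all real values if $k\ge2$.

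\emph{Case $d=1$.} For $\hat g=dt^2+f(t)^2\round_{k-1}$, Schur's lemma gives $Q(\hat g)=a^2f^2$ with $a>0$. Put $\alpha=a^2/((k-1)(k+2))$ and $\beta=c/(k(k-1))$. Solve $f''=-\beta f-2\alpha f^3$ with $f(0)=0$, $f'(0)=1$, so that $(f')^2=1-\beta f^2-\alpha f^4$. As $\alpha>0$, $f$ has a first positive zero $T$. It is odd about $0$ and $T$ and even about $T/2$. So $\hat g$ is a smooth $\Orth(k)\times\Orth(1)$-invariant metric on $S^k$, and
\[
R(\hat g)=-2(k-1)\frac{f''}{f}+(k-1)(k-2)\frac{1-(f')^2}{f^2}=c+a^2f^2 .
\]

\emph{Case $d\ge2$.} Now $\phi(H)\subset K=\Orth(k_1+1)\times\Orth(k_2+1)$ with $k_1,k_2\ge1$ and $k=k_1+k_2+1\ge3$. We first find a $K$-invariant scalar-flat metric on $S^k$ (cf.\ \cite{COS}). For $\psi\in C_c^\infty(0,\pi/2)$, consider
\[
g_\psi=dt^2+f_1^2\round_{k_1}+f_2^2\round_{k_2},\qquad f_1=e^{k_2\psi}\cos t,\quad f_2=e^{-k_1\psi}\sin t .
\]
The volume form and the function $\nu=\sum k_if_i'/f_i$ do not depend on $\psi$, and
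\[
R(g_\psi)=\sum_i\frac{k_i(k_i-1)}{f_i^2}-2\nu'-\nu^2-\sum_ik_i\Bigl(\frac{f_i'}{f_i}\Bigr)^2 .
\]
Take $\psi$ supported in a fixed compact interval, with $|\psi|\le1$ and $\int(\psi')^2$ large. The total scalar curvature is then negative. So the first eigenvalue of the conformal Laplacian of $g_{s\psi}$ is positive for $s=0$, negative for $s=1$, and zero for some $s$. The positive first eigenfunction is $K$-invariant and gives a $K$-invariant metric $\bar g$ with $R(\bar g)=0$. This metric has nontrivial Killing fields with zeros, so $\Ric(\bar g)\not\equiv0$ by Bochner's theorem.

For $t\in\real$ and an $H$-invariant $v\in C^{2,1/2}(S^k)$ of mean zero, both small, put
\[
\bar g_{v,t}=(1+v)^{4/(k-2)}\bigl(\bar g-t\Ric(\bar g)\bigr).
\]
The tensor $\Ric(\bar g)$ has zero trace and divergence. Hence the derivative of $R(\bar g_{v,t})$ at $(0,0)$ is $(v,t)\mapsto-a_k\Delta v+t|\Ric(\bar g)|^2$. It is an isomorphism onto the $H$-invariant functions in $C^{0,1/2}(S^k)$. Given $c\in\real$, the implicit function theorem solves
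\[
R(\bar g_{v,t})-r^4Q(\bar g_{v,t})=r^2c
\]
for all small $r>0$, and $v$ is smooth by elliptic regularity. Then $\hat g=r^2\bar g_{v,t}$ solves \eqref{eq:fiber}.
\end{proof}

\section{Balanced curvature tensors}\label{sect:alg}

From now on $n=k+1$ is the rank of $E$. In this section and in Sects.\ \ref{sect:approx} and \ref{sect:exact}, we assume
\[
n\ge3,\qquad m\ge5,\qquad (m,n)\ne(5,4).
\]
All sets whose dimension we count are semialgebraic. Taking the union over a $d$-parameter family lowers the codimension by at most $d$.

\subsection{The moment map}

Let $\g=\mathfrak{so}(n)$, and let $\cS$ be the space of traceless symmetric $n\times n$ matrices. Both carry the inner product $\tr(X^TY)$. The group $\SL(n,\real)$ acts on $l$-tuples $X=(X_j)\in\g^l$ by $a\cdot X=(aX_ja^T)$. An element $S\in\cS$ acts infinitesimally by the symmetric operator $T_SX=(SX_j+X_jS)$. If $S$ has eigenvalues $s_a$, then $T_S$ has eigenvalues $s_a+s_b$, $a<b$. Let $\mu(X)\in\cS$ be the traceless part of $\sum_jX_j^TX_j$. Then
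\begin{equation}\label{eq:mu}
\langle\mu(X),S\rangle=\tfrac12\langle T_SX,X\rangle,\qquad \langle\mu'_X(u),S\rangle=\langle T_SX,u\rangle .
\end{equation}
Call $X$ \emph{regular} if $T_SX\ne0$ for all $S\neq0$, that is, if $\mu$ is a submersion at $X$. For $M\in\cS$, let $Y_M\subset\g^l$ be the manifold of regular $X$ with $\mu(X)=M$.

\begin{lemma}\label{lem:inv}
An $\SL(n,\real)$-invariant subset of $\g^l$ of codimension at least $d$ meets $Y_M$ in codimension at least $d$.
\end{lemma}

\begin{proof}
By \eqref{eq:mu}, $S\mapsto T_SX$ is an isomorphism onto the normal space of $Y_M$ at $X$. So $(S,X)\mapsto e^S\cdot X$ is a local diffeomorphism $\cS\times Y_M\to\g^l$ along $S=0$.
\end{proof}

Call $X$ \emph{stable} if there are no subspaces $0\ne P\subset P'\subset\real^n$ with $\dim P+\dim P'=n$ such that all the bilinear forms $X_j$ vanish on $P\times P'$. This condition is open and $\SL(n,\real)$-invariant.

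\begin{lemma}\label{lem:stable}
Let $l\ge4$.
\begin{enumerate}
\item The non-stable set has codimension at least $l-3$ if $n\ne4$, and at least $l-4$ if $n=4$.
\item A stable $X$ is regular. There is a path of stable elements $X(t)$, $0\le t\le1$, with $X(0)=X$ and $\mu(X(t))=(1-t)\mu(X)$. It depends smoothly and $\Orth(l)\times\Orth(n)$-equivariantly on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=\dim P\le n/2$ and $e=2n-3p-1$. The flags $P\subset P'$ have $p(e+1)$ parameters, and each imposes $lpe/2$ linear conditions. So the codimension is at least the minimum over $p$ of $p((l-2)e/2-1)$. We have $e\ge2$, except that $e=1$ for $(n,p)=(4,2)$. This proves 1.

Let $S\ne0$ have eigenvalues $s_1\ge\dots\ge s_n$. Since $\sum_{p=1}^{n-1}(s_p+s_{n-p})=-2s_n>0$, some $p\le n/2$ has $s_p+s_{n-p}>0$. Let $P$ and $P'$ be spanned by the first $p$ and the first $n-p$ eigenvectors. Stability shows that $X$ has a nonzero component in a positive eigenspace of $T_S$. So $X$ is regular, and the convex function $t\mapsto|e^{tS}\cdot X|^2$ tends to infinity as $t\to+\infty$. By convexity and compactness of the unit sphere of $\cS$, $|e^S\cdot X|\to\infty$ as $|S|\to\infty$. Hence the orbit of $X$ is closed.

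Solve $\dot X(t)=T_{S(t)}X(t)$, where $S(t)$ is uniquely determined by $\mu'_{X(t)}(T_{S(t)}X(t))=-\mu(X)$. The solution stays in the orbit and satisfies $\mu(X(t))=(1-t)\mu(X)$. By \eqref{eq:mu},
\[
\frac{d}{dt}|X(t)|^2=4(1-t)\langle\mu(X),S(t)\rangle=-4(1-t)|\dot X(t)|^2\le0 .
\]
So it stays in a compact part of the orbit and exists on $[0,1]$.
\end{proof}

\begin{lemma}\label{lem:ample}
For $l=m-1$, the convex hull of every component $Y$ of $Y_M$ is $\g^l$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:inv} and \ref{lem:stable}, $Y$ contains a stable $X$. The path $s^{-1}X(1-s^2)$, $0<s\le1$, lies in $Y$. Let $Y'$ be the component of $Y_0$ through $X(1)$, and let $X'\in Y'$. Join $X(1)$ to $X'$ in $Y'$. Since $\mu$ is a submersion along this path, for small $s$ there is a nearby path in $Y_{s^2M}$ from $X(1-s^2)$ to a point $X'_s$, with $X'_s\to X'$ as $s\to0$. Thus $s^{-1}X'_s\in Y$.

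A linear function $\ell$ that is bounded above on $Y$ is therefore nonpositive on $Y'$. The set $Y'$ is $\SO(l)\times\SO(n)$-invariant, and $\ell$ has mean zero on each $\SO(l)$-orbit. So $\ell$ vanishes on the span of $Y'$. For $n\ne4$, the representation $\g^l$ is irreducible. For $n=4$, its proper invariant subspaces have codimension at least $3l$, whereas $Y'$ has codimension $9<3l$. In both cases $Y'$ spans, and $\ell=0$.
\end{proof}

For small $n$ we also view $X$ as the linear map $\g\to\real^l$, $w\mapsto X^w=(\langle X_j,w\rangle)_j$. Then $T_SX=0$ means that $X$ vanishes on the range of $T_S$. If $n=3$, the $T_S$ are exactly the traceless symmetric operators on $\g$, so $\mu(X)$ amounts to the traceless part of $X^*X$. If $n=4$, each $T_S$ interchanges the two ideals $\g^\pm$ of $\g$. In that case $\mu(X)$ depends only on $(X^+)^*X^-$, where $X^\pm=X|_{\g^\pm}$, and $X$ is regular as soon as $X^+$ or $X^-$ is injective.

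\subsection{Good points}

Put $L=m(m-1)/2$ and $W=\Lambda^2\real^m\otimes\g\cong\g^L$. In ranks $3$ and $4$ we let the base metric vary. Let $\mathcal U$ be the space of symmetric $m\times m$ matrices if $n=3,4$, and let $\mathcal U=0$ if $n\ge5$. On $Z=W\oplus\mathcal U$, define
\[
\mu(\Omega,\gamma)=\mu\bigl(\Omega(e^\gamma\,\cdot\,,e^\gamma\,\cdot\,)\bigr).
\]
For $\zeta\in\real^m\setminus\{0\}$, let $\Lambda_\zeta=\bigl((\zeta\wedge\real^m)\otimes\g\bigr)\oplus\mathcal U$. Call $z\in Z$ \emph{good} if the following hold.
\begin{itemize}
\item[(G1)] $\mu'_z(\Lambda_\zeta)=\cS$ for all $\zeta\ne0$.
\item[(G2)] For every nonzero $S\in\cS$, there are $\zeta\ne0$ and $w\in\Lambda_\zeta\cap\ker\mu'_z$ with $\langle\mu''_z(w,w),S\rangle>0$.
\end{itemize}
Condition (G1) is open, and under it the spaces $\Lambda_\zeta\cap\ker\mu'_z$ form a vector bundle. Condition (G2) says that $0$ is interior to the convex hull of finitely many of the vectors $\mu''_z(w,w)$. So the good points form an open set. Note that $\Omega\ne0$ at a good point.

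Let $\cC=Y_0\subset W$, and let $\Sigma$ be the set of $\Omega\in\cC$ for which $(\Omega,0)$ is not good. For a unit vector $\zeta$, we regard $\iota_\zeta\Omega$ as an element of $\g^{m-1}$. Then
\begin{equation}\label{eq:split}
\mu(\Omega)=\mu(\iota_\zeta\Omega)+\mu(\Omega|_{\zeta^\perp}).
\end{equation}
Consequently, where one of these two parts of $\Omega$ is regular, the projection of $\cC$ to the other part is a submersion.

\begin{lemma}\label{lem:G2}
Suppose $\Omega\in\cC$ violates \textup{(G2)} for some $S\ne0$. In every orthonormal basis, the components $\Omega_{ij}=\Omega(e_i,e_j)$ have the following properties.
\begin{enumerate}
\item $\langle T_S\Omega_{ij},\Omega_{ij}\rangle=0$ for all $i,j$.
\item No pair $(\Omega_{ia},\Omega_{ib})\in\g^2$ with $i,a,b$ distinct is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_i=\{T_{S'}\iota_{e_i}\Omega: S'\in\cS\}\subset e_i^\perp\otimes\g$. By assumption, the form $\langle T_Su,u\rangle$ is nonpositive on $N_i^\perp$. For distinct $i,j,p$, the element
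\[
u=e_j\otimes\Omega_{ip}-e_p\otimes\Omega_{ij}
\]
lies in $N_i^\perp$, because each $T_{S'}$ is symmetric. With $q_{ij}=\langle T_S\Omega_{ij},\Omega_{ij}\rangle$, this gives $q_{ij}+q_{ip}\le0$. But $\sum q_{ij}=0$, as $\mu(\Omega)=0$. So all these inequalities are equalities, and hence all $q_{ij}$ vanish.

Now $u$ is a null vector of a semidefinite form, so it lies in the kernel of that form. That is, $T_Su=T_{S'}\iota_{e_i}\Omega$ for some $S'$. Suppose $(\Omega_{ia},\Omega_{ib})$ is regular, and choose $j,p\notin\{i,a,b\}$. The components along $e_a$ and $e_b$ give $S'=0$, so $T_S\Omega_{ij}=0$. The same holds in all nearby orthonormal bases. By analyticity $T_S\Omega=0$, which contradicts the regularity of $\Omega$.
\end{proof}

\begin{proposition}\label{prop:codim}
If $(m,n)\ne(5,3)$, then $\Sigma$ has codimension at least $m+2$ in $\cC$. If $(m,n)=(5,3)$, this holds after removing the set $\Sigma_a$ defined below, which has codimension at least $m+1$.
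\end{proposition}

\begin{proof}
\emph{The case $n\ge5$.} Let $X\in\g^l$, $l\ge2$, satisfy $T_SX=0$ with $S\ne0$. Every $X_j$ commutes with $S^2$. If $S^2$ is not scalar, the $X_j$ preserve a subspace $P$ of dimension $0<p<n$. For given $P$, these are $lp(n-p)$ conditions. If $S^2$ is scalar, then $n=2p\ge6$, and the forms $X_j$ vanish on the eigenspaces $P$ and $P^\perp$ of $S$. These are $lp(p-1)$ conditions. The subspace $P$ has $p(n-p)$ parameters. So the non-regular set has codimension at least
\begin{equation}\label{eq:nonreg}
\min\{4l-4,\ 6l-9\}.
\end{equation}
If we allow any complement of $P$ in place of $P^\perp$, the number of parameters doubles. For $l\ge5$, the non-regular set therefore lies in an $\SL(n,\real)$-invariant set of codimension at least $\min\{4l-8,\,6l-18\}=4l-8$.

Condition (G1) says that $\iota_\zeta\Omega$ is regular for all unit vectors $\zeta$. Fix $\zeta$. By Lemma \ref{lem:inv}, the subset of $\cC$ where $\Omega|_{\zeta^\perp}$ is not regular has codimension at least $4\binom{m-1}{2}-8\ge2m+1$. Off this subset, $\Omega\mapsto\iota_\zeta\Omega$ is a submersion. By \eqref{eq:nonreg} with $l=m-1$, the set where $\iota_\zeta\Omega$ is not regular then also has codimension at least $2m+1$. Letting $\zeta$ vary, we see that (G1) fails in codimension at least $m+2$.

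Where (G1) holds, $\Omega\mapsto\Omega|_{e_m^\perp}$ is a submersion. Consider the $m-2$ pairs $(\Omega_{i,m-1},\Omega_{i,i+1})$, with $i$ and $i+1$ taken cyclically in $\{1,\dots,m-2\}$. They involve distinct components of $\Omega|_{e_m^\perp}$. If (G2) fails, none of them is regular, by Lemma \ref{lem:G2}. By \eqref{eq:nonreg} with $l=2$, this happens in codimension at least $3(m-2)\ge m+2$.

\emph{The case $n=3,4$.} We may assume that $w\mapsto\Omega^w\in\Lambda^2\real^m$ is injective. This is automatic for $n=3$. For $n=4$ it fails in codimension at least $L-5\ge m+2$, by Lemma \ref{lem:inv}. The group $\Orth(L)$ of all linear isometries of $\Lambda^2\real^m$ preserves $\cC$. So any $\Orth(L)$-equivariant smooth map from the injective part of $\cC$ to a homogeneous space is a submersion.

Suppose (G1) fails. Differentiating $\langle\mu,S\rangle$ in $\Omega$ and in $\gamma$, we find $S\ne0$ and $\zeta\ne0$ with
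\begin{equation}\label{eq:fail}
T_S\iota_\zeta\Omega=0,\qquad\sum_wt_w(\Omega^w)^2=0 .
\end{equation}
Here $w$ runs over an orthonormal eigenbasis of $T_S$ with eigenvalues $t_w$, and $2$-forms are multiplied as skew matrices. The rank of $T_S$ is $2$ or $3$ if $n=3$. If $n=4$, the eigenvalues of $T_S$ come in opposite pairs, with eigenvectors $w,*w$ where $w$ is decomposable.

Suppose the rank exceeds $2$. Then $\Omega^w\in\Lambda^2\zeta^\perp$ for all $w$ in an $n$-dimensional subspace $\mathfrak p\subset\g$. Here $\mathfrak p=\g$ if $n=3$, and $\mathfrak p=\{w_0,*w_0\}^\perp$ with $w_0$ decomposable if $n=4$. The latter subspaces have $4$ parameters. For fixed $\zeta$ and $\mathfrak p$, the condition has codimension $n(m-1)$, as one sees by mapping $\Omega$ to $\{\Omega^w:w\in\mathfrak p\}$ in the Grassmannian. Letting $\zeta$ and $\mathfrak p$ vary leaves $2m-2$ for $n=3$ and $3m-7$ for $n=4$. Both are at least $m+2$. This count includes all $\Omega$ with $\iota_\zeta\Omega=0$ for some $\zeta\neq0$.

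Suppose the rank is $2$, with unit eigenvectors $w,w'$ for the eigenvalues $\pm t$. Such pairs $(w,w')$ have $n$ parameters. Put $\alpha=\Omega^{w+w'}$ and $\beta=\Omega^{w-w'}$. These forms are orthogonal for all $\Omega\in\cC$, and \eqref{eq:fail} gives
\begin{equation}\label{eq:anti}
\alpha\beta+\beta\alpha=0 .
\end{equation}
Let $\Sigma_a$ be the set of injective $\Omega\in\cC$ satisfying \eqref{eq:anti} for some such pair.

The solutions of \eqref{eq:anti} in $\mathfrak{so}(m)^2$ have dimension at most $L$. Indeed, let $\alpha$ have a kernel of dimension $d$, and let the nonzero eigenvalues of $\alpha^2$ have multiplicities $2d_1,\dots,2d_\nu$. Such $\alpha$ have $L-\binom d2-\sum d_i^2+\nu$ parameters. The $\beta$ anticommuting with $\alpha$ form a space of dimension $\binom d2+\sum(d_i^2-d_i)$. The sum is at most $L$. Solutions of unit length thus have dimension at most $L-2$, and so codimension at least $L-1$ in the Stiefel manifold of orthonormal pairs in $\real^L$. Hence $\Sigma_a$ has codimension at least $L-1-n$. This is at least $m+2$ for $m\ge6$, and equals $6$ for $(m,n)=(5,3)$.

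Finally, suppose (G2) fails for $S$. By Lemma \ref{lem:G2}, the nonzero quadratic form $\langle T_S\Omega(\cdot),\Omega(\cdot)\rangle$ on $\Lambda^2\real^m$ vanishes on decomposable bivectors. Hence
\[
\Theta(v_1,v_2,v_3,v_4)=\langle T_S\Omega(v_1,v_2),\Omega(v_3,v_4)\rangle
\]
is a nonzero alternating form. Choose a $4$-plane $N$ with $\Theta|_N\ne0$. The quadratic form has rank $6$ on $\Lambda^2N$. So $n=4$, $T_S$ is invertible, and $\Omega(\Lambda^2N)=\g$. The subspace $N'=\{\zeta:\Theta(\zeta,N,N,N)=0\}$ is a complement of $N$, and $\Omega(N',N)=0$. It follows that $\Theta(N',N',N,N)=0$, so $\Omega(N',N')=0$. Thus $\iota_\zeta\Omega=0$ for $\zeta\in N'$, a case already counted.
\end{proof}

\subsection{Slices}

Fix a unit vector $\eta$. The \emph{slice} through $\Omega\in W$ is $\Omega+(\eta\wedge\real^m)\otimes\g$. It is determined by $\Omega'=\Omega|_{\eta^\perp}$, and $X=\iota_\eta\Omega$ identifies it with $\g^{m-1}$. Let $Y(\Omega')$ be the subset of the slice corresponding to $Y_{-\mu(\Omega')}$. By \eqref{eq:split}, $Y(\Omega')\subset\cC$.

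\begin{lemma}\label{lem:slice}
\begin{enumerate}
\item There is an $\Orth(m-1)\times\Orth(n)$-invariant set $D\subset\Lambda^2\eta^\perp\otimes\g$ of codimension greater than $m$ such that, for $\Omega'\notin D$, the convex hull of each component of $Y(\Omega')\setminus\Sigma$ is the whole slice.
\item Every $\Omega\in\cC\setminus\Sigma$ lies in the closure of $Y(\Omega')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the set of $\Omega'$ for which $\Sigma\cap Y(\Omega')$ has codimension at most $1$ in $Y(\Omega')$. For $\Omega'\notin D$, removing $\Sigma$ from a component of $Y(\Omega')$ leaves a connected dense subset, so Lemma \ref{lem:ample} applies. If $\Sigma$ has codimension at least $m+2$, counting dimensions along the slices shows that $D$ has codimension at least $m+1$.

For $(m,n)=(5,3)$, it remains to show that $\Sigma_a$ has codimension at least $2$ in every $Y(\Omega')$. By Lemma \ref{lem:inv}, the non-injective $X:\g\to\real^4$ have codimension at least $2$. On the rest of $Y(\Omega')$, the group $\SO(4)$ acts freely by rotating $X$. With $x=X^{w+w'}$ and $y=X^{w-w'}$, equation \eqref{eq:anti} determines $xy^T+yx^T$ from $\Omega',w,w'$. In one orbit, this leaves finitely many choices for $(x,y)$, and so at most one parameter for $X$. As $(w,w')$ has $3$ parameters, $\Sigma_a$ meets each $6$-dimensional orbit in dimension at most $4$. This proves 1.

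For 2, we must approximate $X$ by regular elements with the same $\mu$. If $n\ge5$, then $X$ is regular by (G1). If $n=3$, write $X=V(X^*X)^{1/2}$ with $V$ isometric, and use $V(X^*X+\eps)^{1/2}$. If $n=4$ and $X$ is not regular, then $X^-$ has rank at most $2$. Since $m-1\ge5$, there is an injective $V:\g^+\to\real^{m-1}$ with image orthogonal to that of $X^-$. Replace $X^+$ by $X^++\eps V$, which is injective for small $\eps\ne0$.
\end{proof}

\section{Construction of connections}\label{sect:constr}

Fix a metric $g_0$ on the closed manifold $B$. The spaces $\cS,W,Z,\cC,\Sigma$ are $\Orth(m)\times\Orth(n)$-invariant, and we use the same letters for the associated bundles over $B$. A smooth section of $Z$ is \emph{holonomic} if it has the form $z=(R^\nabla,\gamma)$ for a metric connection $\nabla$. For such a section, $\mu(z)=0$ means that $\nabla$ is balanced with respect to $g_0(e^{-\gamma}\cdot,e^{-\gamma}\cdot)$.

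\subsection{Approximate solutions}\label{sect:approx}

We use the basic lemma of convex integration (\cite[\S2.4.1]{Gro}, \cite[Chapter 2]{Spr}).

\begin{lemma}\label{lem:loop}
Let $N\subset\real^m$ and $\mathcal V\subset N\times\real^q$ be open, and let $u_0:N\to\real^q$ be smooth and compactly supported. Suppose that for each $x$ we have $u_0(x)\in\mathcal V_x$, and that $0$ lies in the convex hull of the component of $\mathcal V_x$ containing $u_0(x)$. Then there is a smooth compactly supported $u:N\times S^1\to\real^q$ with $u(x,\theta)\in\mathcal V_x$ and $\int_{S^1}u(x,\theta)\,d\theta=0$.
\end{lemma}

\begin{proposition}\label{prop:approx}
For every open neighborhood $\cO$ of $\cC\setminus\Sigma$ in $W$, there is a metric connection whose curvature takes values in $\cO$.
\end{proposition}

\begin{proof}
Since $L-4>m$, a generic section of $W$ is stable everywhere. Lemma \ref{lem:stable} deforms it to a section of $\cC$. By Proposition \ref{prop:codim}, a small perturbation gives a section $\Omega_0$ of $\cC\setminus\Sigma$. Fix any metric connection $\bar\nabla$, and use a partition of unity to write
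\[
\Omega_0=R^{\bar\nabla}+\sum_{i=1}^Jd\varphi_i\wedge u_i .
\]
Here $u_i$ is an $\mathfrak{so}(E)$-valued $1$-form with compact support in a chart over which $E$ is trivial, and $\varphi_i$ is a coordinate function of that chart. We prove the following by induction on $j$: for every $\cO$, there is $\nabla$ such that $R^\nabla+\sum_{i>j}d\varphi_i\wedge u_i$ takes values in $\cO$. The case $j=0$ is clear, and $j=J$ is the proposition.

Assume the statement for $j-1$, and let $\cO$ be given. Over $\supp u_j$, take slices in the direction of $d\varphi_j$. There is an open neighborhood $\cO'\subset\cO$ of $\cC\setminus\Sigma$ such that every $\Omega\in\cO'$ over $\supp u_j$ is joined to $Y(\Omega')\setminus\Sigma$ by a segment in $\cO$. Indeed, in a local trivialization, take a ball in $\cO\setminus\Sigma$ around a point $\Omega_*\in\cC\setminus\Sigma$. By Lemma \ref{lem:slice}, it meets $Y(\Omega_*')$. By the implicit function theorem, it meets $Y(\Omega')$ for all $\Omega$ near $\Omega_*$.

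Choose $\nabla$ such that $\Omega=R^\nabla+\sum_{i\ge j}d\varphi_i\wedge u_i$ takes values in $\cO'$. Curvature is a submersion on $1$-jets of connections. By Thom's transversality theorem, we may thus perturb $\nabla$ so that $\Omega'(x)\notin D$ for all $x\in\supp u_j$. For such $x$, Lemma \ref{lem:slice} shows that the component of $u_j(x)$ in
\[
\mathcal V_x=\{u:\ \Omega(x)+d\varphi_j\wedge(u-u_j(x))\in\cO\}
\]
has the whole space as its convex hull. For other $x$ we have $u_j(x)=0$. Let $u(x,\theta)$ be given by Lemma \ref{lem:loop}, and put
\[
b(x)=\tau\int_0^{\varphi_j(x)/\tau}u(x,\theta)\,d\theta .
\]
Since $u$ has mean zero, $R^{\nabla+b}=R^\nabla+d\varphi_j\wedge u(x,\varphi_j/\tau)+O(\tau)$ uniformly. By compactness, $R^{\nabla+b}+\sum_{i>j}d\varphi_i\wedge u_i$ takes values in $\cO$ for small $\tau$.
\end{proof}

\subsection{Exact solutions}\label{sect:exact}

We correct the low frequencies of the error by modulating small oscillations, using (G2). We correct the high frequencies by an elliptic operator, using (G1).

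\begin{proposition}\label{prop:exact}
Let $\cG\subset Z$ be an open set of good points. There is an open neighborhood $\cR$ of $\cG\cap\mu^{-1}(0)$ in $Z$ with the following property. If $\cR$ has a holonomic section, then so does $\cG\cap\mu^{-1}(0)$.
\end{proposition}

\begin{proof}
\emph{Step 1: oscillations.} We choose functions $\varphi_j\in C^\infty(B)$ and smooth fiber-preserving maps $w_j:\cG\to Z$ and $\ell_j:\cG\to\cS^*$, for $j\in\mathbb N$, with the following properties. The supports of the $w_j$ are compact and locally finite, and $|\ell_j|\le1/2$. On the projection of $\supp w_j$ to $B$, the forms $d\varphi_j$ and $d\varphi_j\pm d\varphi_i$ ($i<j$) do not vanish. Finally, $w_j(z)\in\Lambda_{d\varphi_j}\cap\ker\mu'_z$, and the vectors $q_j=\frac14\mu''_z(w_j,w_j)$ satisfy
\begin{equation}\label{eq:q}
\sum_jq_j=0,\qquad\sum_j\ell_j(\sigma)q_j=\sigma\quad(\sigma\in\cS).
\end{equation}

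To obtain these data near a point of $\cG$, take finitely many pairs $(\zeta,w)$ from (G2). Extend each $\zeta$ to an exact form and, by (G1), each $w$ to a local section of the kernel bundle. The $q_j$ span $\cS$ and satisfy a linear relation with smooth positive coefficients. Rescaling the $w_j$ gives \eqref{eq:q} with $|\ell_j|\le1/2$. Now multiply the $w_j$ of the local families by cutoff functions whose squares sum to $1$. Lastly, multiply $\varphi_1,\varphi_2,\dots$ in turn by large constants.

For $|\sigma|\le1$ and $\tau>0$, put
\[
y_1=\sum_j\bigl(1+\ell_j(\sigma)\bigr)^{1/2}w_j\cos(\varphi_j/\tau).
\]
By \eqref{eq:q}, $\frac12\mu''_z(y_1,y_1)=\sigma+\sum_\psi c_\psi(z,\sigma)\cos(\psi/\tau)$, where $\psi$ runs over the functions $2\varphi_j$ and $\varphi_j\pm\varphi_i$. By (G1), let $v_\psi\in\Lambda_{d\psi}$ be the solution of $\mu'_z(v_\psi)=-c_\psi$ of least norm, and put $y_2=\sum v_\psi\cos(\psi/\tau)$. Then
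\begin{equation}\label{eq:y}
\mu'_z(y_1)=0,\qquad\mu'_z(y_2)+\tfrac12\mu''_z(y_1,y_1)=\sigma .
\end{equation}

Let $z=(R^\nabla,\gamma)$ be a holonomic section of $\cG$, $\sigma$ a section of $\cS$ with $|\sigma|\le1$, and $\eps$ a positive function. Then $\eps y_1+\eps^2y_2$ is a finite sum of terms $(d\psi\wedge u,\beta)\cos(\psi/\tau)$, where $\psi$ may now also be a $\varphi_j$, and $u$ is orthogonal to $d\psi$. For each term, add $\tau u\sin(\psi/\tau)$ to $\nabla$ and $\beta\cos(\psi/\tau)$ to $\gamma$. If $b$ is the total change of the connection, the new holonomic section is
\begin{equation}\label{eq:new}
\tilde z=z+\eps y_1+\eps^2y_2+\Bigl(\tau\sum\sin(\psi/\tau)\,d^\nabla u+b\wedge b,\ 0\Bigr).
\end{equation}

\emph{Step 2: approximate solutions in a fixed compact set.} Suppose $|\mu(z)|\le1$. Take $\eps$ smooth and slightly larger than $|\mu(z)|^{1/2}$, put $\sigma=-\mu(z)/\eps^2$, and let $\tau\to0$. Taylor's formula with \eqref{eq:y} and \eqref{eq:new} gives a continuous function $F$ on $\cG$, independent of the section $z$, such that for any $\kappa>0$ we can achieve
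\begin{equation}\label{eq:stage}
|\tilde z-z|\le F(z)|\mu(z)|^{1/2}+\kappa,\qquad|\mu(\tilde z)|\le F(z)|\mu(z)|^{3/2}+\kappa
\end{equation}
at every point of $B$.

Let $\cR$ be the set of $z\in\cG$ for which there are $F_0\ge1$ and $0<\delta<1/(8F_0)$ such that $|\mu(z)|<\delta^2$, and such that the closed ball of radius $4F_0\delta$ about $z$ in its fiber lies in $\{F<F_0\}\subset\cG$. This set is open and contains $\cG\cap\mu^{-1}(0)$.

Let $z_0$ be a holonomic section of $\cR$. Cover $B$ by finitely many open sets, on each of which one pair $(F_0,\delta)$ works. Applying \eqref{eq:stage} repeatedly with small $\kappa$, we get holonomic sections $z_i$ such that, on each of these sets,
\[
|\mu(z_i)|\le4^{-i}\delta^2,\qquad|z_{i+1}-z_i|\le2^{1-i}F_0\delta .
\]
They converge uniformly to a continuous section of $\cG$. So all $z_i$ take values in one compact set $K\subset\cG$, and $\mu(z_i)\to0$ uniformly.

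\emph{Step 3: a linear estimate.} We now choose a small constant $\eps>0$, then a section $z=(R^\nabla,\gamma)=z_i$ with $|\mu(z)|\le\eps^3$, and then a small length $h>0$. The letter $C$ denotes constants that depend on $K$ and the data of Step 1, but not on $\eps$, $z$ or $h$. Each estimate holds once $h$ is small enough in terms of $\eps$ and $z$.

Let $\|\cdot\|_j$ be the H\"older norm $C^{j,1/4}$ with distances measured by $h^{-2}g_0$ and with the fiber norms unchanged. At this scale, the derivatives of $z$, $\nabla$ and $g_0$ tend to zero with $h$. For a section $\sigma$ of $\cS$, write $(\mu'_z)^*\sigma=(\omega,\chi)\in W\oplus\mathcal U$, and put
\[
\mathcal Q\sigma=h^2\bigl(d^\nabla(d^\nabla)^*\omega,\ (\nabla^{g_0})^*\nabla^{g_0}\chi\bigr),\qquad\cP\sigma=\mu'_z(\mathcal Q\sigma).
\]
The operator $\cP$ is formally self-adjoint and nonnegative. Its rescaled principal symbol is $|\zeta|^2\mu'_z\Pi_\zeta(\mu'_z)^*$, where $\Pi_\zeta$ is the orthogonal projection onto $\Lambda_\zeta$. By (G1), this is at least $|\zeta|^2/C$. So $\cP+1$ is elliptic and invertible. We claim that
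\begin{equation}\label{eq:Schauder}
\|\sigma\|_2\le C\|(\cP+1)\sigma\|_0 .
\end{equation}
Schauder estimates on balls of radius $h$ give this with an extra term $C\sup|\sigma|$. Suppose the extra term could not be dropped. Then there would be a sequence of sections $z$ with values in $K$, scales $h$ as small as we please in terms of $z$, and sections $\sigma$ with $\sup|\sigma|=1$ and $\|(\cP+1)\sigma\|_0\to0$. Rescale at maximum points of $|\sigma|$ and pass to a limit. We get a nonzero bounded solution on $\real^m$ of a constant coefficient system with full symbol $|\zeta|^2\mu'\Pi_\zeta(\mu')^*+1\ge1$. The Fourier transform shows that no such solution exists. This proves \eqref{eq:Schauder}.

\emph{Step 4: the fixed point.} Let $\|\sigma\|_2\le1$. Apply Step 1 with the constant $\eps$ and with $\tau=\eps^2h$. In addition, add $\eps^2h^2(d^\nabla)^*\omega$ to the connection and $\eps^2h^2(\nabla^{g_0})^*\nabla^{g_0}\chi$ to $\gamma$. Each $u$ in \eqref{eq:new} carries a factor $\eps$, and the total change $b$ of the connection carries a factor $\eps^2h$. So the resulting section is
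\[
z(\sigma)=z+\eps y_1+\eps^2(y_2+\mathcal Q\sigma)+\eps^3y_3 ,
\]
where $y_3$ is a smooth function of $x$, $\sigma$, $h\nabla\sigma$ and the angles $\theta_j=\varphi_j/\tau$, bounded together with its rescaled derivatives. Only finitely many $j$ occur, because $K$ is compact. Taylor's formula and \eqref{eq:y} give
\begin{equation}\label{eq:final}
\mu(z(\sigma))=\eps^2(\cP+1)\sigma+\eps^3\mathcal N(x,\sigma,h\nabla\sigma,h^2\nabla^2\sigma,\theta).
\end{equation}
The function $\mathcal N$ includes the term $\eps^{-3}\mu(z)$. It is smooth, and periodic in $\theta$. It is bounded by $C$ together with its derivatives of order at most two in all its arguments, where $x$-derivatives are taken at scale $h$ with $\theta$ fixed.

At scale $h$, the angles have gradient at most $C\eps^{-2}$. Hence $\|e^{i\theta_j}\|_0\le C(\eps^{-2})^{1/4}=C\eps^{-1/2}$. For $\|\sigma\|_2,\|\sigma'\|_2\le1$, it follows that
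\[
\|\mathcal N(\sigma)\|_0\le C\eps^{-1/2},\qquad\|\mathcal N(\sigma)-\mathcal N(\sigma')\|_0\le C\eps^{-1/2}\|\sigma-\sigma'\|_2 .
\]
By \eqref{eq:Schauder}, the map $\sigma\mapsto-\eps(\cP+1)^{-1}\mathcal N(\sigma)$ is a contraction of the unit ball when $\eps$ is small. Its fixed point satisfies $\mu(z(\sigma))=0$ by \eqref{eq:final}.

The equation $(\cP+1)\sigma+\eps\mathcal N=0$ is a smooth second order system for $\sigma$. The principal symbol of its linearization differs from that of $\cP$ by at most $C\eps|\zeta|^2$, so the system is elliptic. Its $C^{2,1/4}$ solution is therefore smooth \cite[\S6.8]{Mor}, and $z(\sigma)$ is holonomic. Since $z(\sigma)$ stays within $C\eps$ of $K$, it takes values in $\cG$.
\end{proof}

\subsection{Proofs of Theorems \ref{Thm:bal} and \ref{Thm:main}}

\begin{proof}[Proof of Theorem \ref{Thm:bal}]
If $k=1$, every metric connection is balanced, and a generic one has nowhere vanishing curvature because $L>m$.

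Let $k\ge2$ and $\rho>0$. Let $\cG$ be the set of good points $(\Omega,\gamma)$ with $|\gamma|<\rho$, and take $\cR$ from Proposition \ref{prop:exact}. The set $\cO=\{\Omega:(\Omega,0)\in\cR\}$ is an open neighborhood of $\cC\setminus\Sigma$. By Proposition \ref{prop:approx}, $\cR$ has a holonomic section. Hence there is a holonomic section $(R^\nabla,\gamma)$ of $\cG\cap\mu^{-1}(0)$. The connection $\nabla$ is balanced with respect to $g_0(e^{-\gamma}\cdot,e^{-\gamma}\cdot)$, and its curvature vanishes nowhere because the section is good. We have $|\gamma|<\rho$, and $\gamma=0$ if $k\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Apply Proposition \ref{prop:conf} to the connection of Theorem \ref{Thm:bal}.
\end{proof}

\begin{remark}\label{rem:sharp}
Theorem \ref{Thm:bal} fails for the trivial bundle of rank $3$ over $\mathbb CP^2$, whatever the metric. The curvature of a balanced connection on this bundle consists of three orthogonal $2$-forms of equal length. If they had no zero, then $w_4(\Lambda^2T^*B)$ would vanish. But this class equals $w_2(\Lambda^+)w_2(\Lambda^-)=w_2(B)^2\ne0$.
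\end{remark}

\begin{remark}\label{rem:milnor}
The conclusion of Theorem \ref{Thm:main} holds, in every conformal class, for all $S^3$-bundles over $S^4$, including the Milnor spheres. Such a bundle comes from a pair of $\mathrm{Sp}(1)$-bundles, each trivial outside any given disc. Choose non-flat connections on the two bundles whose curvatures are supported in disjoint discs. At each point the curvature takes values in $\g^+$ or in $\g^-$, where all squares are scalar. So the connection is balanced, and Proposition \ref{prop:conf} applies.
\end{remark}

\begin{remark}\label{rem:surface}
Over a closed surface of constant curvature, every linear sphere bundle has a connection metric of constant scalar curvature. Indeed, $E$ is the sum of a trivial bundle and a plane bundle, and the latter has a connection with parallel curvature. The problem is then \eqref{eq:fiber} with $H=\Orth(2)$, which was solved in Sect.\ \ref{sect:hom}.

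In general, however, the base metric cannot be prescribed. Let $m=2$, let $k$ be even, and suppose $R(g)=c$. On each fiber, the last term of \eqref{eq:ONeill} is a multiple of the squared length of a single vector field, which must have a zero. Hence $R(\check g)=c-\min\hat R$ at every point. The fibers are mutually isometric, so $\check g$ has constant curvature.
\end{remark}

\end{document}
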